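# The self-organized Ising–Curie–Weiss chain: all diverging ranges and non-Gaussian spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien studied a chain of $n$ Gaussian spins with interaction range $r$ and a self-adjusted temperature. He found the limit law of the magnetization for fixed $r$ and for $r\gg\sqrt n$. We find it for every $r\to\infty$, which proves his conjecture, and we do so for a large class of non-Gaussian spin laws. Below the threshold $r\asymp n^{3/4}$, the limiting variance is given by a self-consistent anharmonic oscillator, and its Gaussian value is the smallest possible. We also show that all these limit theorems fail when the kurtosis exceeds 3, even for ranges that are a small multiple of $n$.

## 1. Results

### The model and previous work

Let $1\le r=r_n<n/2$. For $i,j\in\mathbb Z/n\mathbb Z$, put $J_{ij}=1/(2r)$ if the cyclic distance from $i$ to $j$ lies in $[1,r]$, and $J_{ij}=0$ otherwise. For $X\in\mathbb R^n$ set
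$$S=\sum_iX_i,\qquad T=\frac1n\sum_iX_i^2,\qquad Q=\sum_{i,j}J_{ij}X_iX_j .$$
Note that $|Q|\le nT$. Throughout, $\nu$ is a symmetric probability law with variance 1, and $\kappa=\int x^4d\nu$. The model is
$$d\mu_n=Z_n^{-1}e^{Q/(2T)}\,\mathbf 1_{T>0}\,d\nu^{\otimes n}.$$
Up to subsequences, a diverging range is in one of three regimes:

- **(A)** $r/n^{3/4}\to\infty$;
- **(B)** $r/n^{3/4}\to\lambda\in(0,\infty)$;
- **(C)** $r\to\infty$ and $r/n^{3/4}\to0$.

Cerf and Gorny [3] introduced the mean-field version. For a class of laws $\nu$, they showed that $S/n^{3/4}$ has a limiting density proportional to $e^{-\kappa x^4/12}$. Gorny and Varadhan [7] proved this for the self-normalized sum, for every symmetric law with a finite fifth moment.

For the chain, the best results I know of are Forien's [5], which concern Gaussian $\nu$. He treated fixed $r$ and regimes (A) and (B). In regime (C) he proved
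$$S/(r^{1/3}\sqrt n)\Rightarrow\mathcal N\big(0,(2/3)^{1/3}\big)$$
under the extra assumption $r/\sqrt n\to\infty$. He conjectured that this assumption is unnecessary, and he expected his results to extend to more general spin laws.

### New results

Let $\nu_\theta$ be the probability law proportional to $e^{\theta x^2}\nu(dx)$, and let $s(\theta)$ be its variance. Call $\nu$ **admissible** if $\kappa>1$ and there is $\theta_0>0$ such that $\int e^{\theta_0x^2}d\nu<\infty$ and
$$\int x^{2k+2}d\nu_\theta\le(2k+1)\,s(\theta)\int x^{2k}d\nu_\theta\qquad(k\ge1,\ \theta<\theta_0).\tag{1}$$
The condition $\kappa>1$ only excludes $\pm1$ spins, for which $T$ is constant.

Every law $e^{-f(x^2)}dx$ with $f:[0,\infty)\to(-\infty,\infty]$ convex is admissible (Section 2). This includes the Gaussian law, the uniform law, the $\phi^4$ laws, and the densities proportional to $e^{-|x/c|^p}$ with $p\ge2$.

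For admissible $\nu$ we have $1<\kappa\le3$. Put
$$v=\kappa-1,\qquad g=\frac{3-\kappa}6,\qquad U_m(x)=\frac m2x^2+\frac g4x^4\quad(m>0).$$

Let $\mathbb W_a$ be the $\sigma$-finite law of the loop $x+a^{-1/2}B$, where $x$ has Lebesgue measure and $B$ is a standard Brownian bridge on $[0,1]$.

On $L^2(\mathbb R)$ let $\mathcal H_m=-3\,\partial_x^2+U_m-E_m$, where the constant $E_m$ makes the lowest eigenvalue zero. Let $\psi_m>0$ be the normalized ground state, and define
$$\rho(m)=\int x^2\psi_m^2\,dx,\qquad \sigma^2(m)=2\big(x\psi_m,\mathcal H_m^{-1}x\psi_m\big).$$
The function $E_m$ is concave and differentiable in $m$, with derivative $\rho(m)/2$. So $\rho$ is positive, continuous and nonincreasing, and there is a unique $m_*>0$ with
$$m_*=\tfrac v2\,\rho(m_*).\tag{2}$$
Write $\sigma_\kappa^2=\sigma^2(m_*)$. It depends only on $\kappa$.

**Theorem 1.** *Let $\nu$ be admissible. Under $\mu_n$ the following hold.*

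**(A)** *$S/n^{3/4}$ converges to the law with density proportional to $e^{-\kappa x^4/12}$.*

**(B)** *$S/n^{3/4}$ converges to the law of $\int_0^1\phi$ under the probability measure proportional to*
$$\exp\Big(-\frac{3-\kappa}{24}\int_0^1\phi^4-\frac{\kappa-1}8\Big(\int_0^1\phi^2\Big)^2\Big)\,\mathbb W_{\lambda^2/6}(d\phi).$$

**(C)** *$S/(r^{1/3}\sqrt n)\Rightarrow\mathcal N(0,\sigma_\kappa^2)$, however slowly $r$ diverges. Moreover $\sigma_\kappa^2\ge(2/3)^{1/3}$, with equality if and only if $\kappa=3$.*

For Gaussian spins, (C) is Forien's conjecture. Together with his theorem for fixed $r$, it completes the Gaussian phase diagram.

Unlike in the mean-field model, a structural hypothesis on $\nu$ is necessary.

**Theorem 2.** *Suppose that $\nu(\{0\})=0$ and that $\int e^{ux}d\nu>e^{u^2/2}$ for some $u$, where the integral may be infinite. The latter condition holds whenever $\kappa>3$. Then there is $c>0$ such that, if $r\le cn$,*
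$$\liminf_{n\to\infty}\mu_n\big(|S|\ge c\sqrt{nr}\big)\ge\tfrac14 .$$
*In particular, if $r\to\infty$ and $r\le cn$, the normalized magnetizations in Theorem 1 are not tight.*

Thus, for densities proportional to $e^{-|x/c|^p}$, the scalings of Theorem 1 hold if and only if $p\ge2$. We do not treat fixed $r$ for non-Gaussian spins, or laws that satisfy neither hypothesis.

### Method and standard tools

We compare $\mu_n$ with an ordinary ferromagnet slightly above the mean-field critical temperature. We identify the scaling limit of that ferromagnet. We then tune its parameters so that the density of $\mu_n$ is uniformly integrable and has an explicit limit.

Lemma 3 is in the spirit of classical mean-field and Gaussian bounds [2, 8]. Lemma 6 and the block argument in Lemma 8 follow Newman [10]. The length scale $r^{4/3}$ and the $\phi^4$ limit are known for the Kac dynamics of $\pm1$ spins [1, 6]. Characterizing $\phi^4$ measures by their behaviour under shifts goes back to Royer and Yor [11]. We prove the versions that we need.

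We use the following facts without proof.

- **FKG inequality** [9]. Suppose a probability law has density proportional to $\exp(\sum b_{ij}x_ix_j)$, with $b_{ij}\ge0$, with respect to a product measure. Then increasing square-integrable functions have nonnegative covariance.
- **Edwards–Sokal coupling** [4]. A zero-field Ising ferromagnet can be sampled by drawing a random partition of the sites and giving the parts independent uniform signs.
- **Schrödinger operators** [12]. The operator $\mathcal H_m$ has discrete spectrum and a simple, even, positive, smooth, rapidly decaying ground state. The kernel $p_t$ of $e^{-t\mathcal H_m}$ is given by the Feynman–Kac formula.

## 2. Gaussian domination

We first check the examples. Let $\nu=e^{-f(x^2)}dx$ with $f$ convex. Integrability forces $f$ to grow at least linearly, and tilting preserves convexity. So it suffices to prove the moment inequality for a law of this form with arbitrary variance.

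For piecewise affine $f$, integration by parts gives
$$(2k+1)\int x^{2k}d\nu=2\int x^{2k+2}f'(x^2)\,d\nu\qquad(k\ge0).$$
Both $x^{2k}$ and $f'(x^2)$ are nondecreasing in $|x|$, so they are nonnegatively correlated under the law proportional to $x^2\nu(dx)$. This gives (1). A general $f$ is almost everywhere an increasing limit of such functions, and the inequality passes to the limit.

In the rest of Sections 2–6, $\nu$ is admissible and $r\to\infty$. The function $s$ is smooth and strictly increasing, with $s(0)=1$ and $s'(0)=v$. As $\theta\to-\infty$, it tends to $s_-=\operatorname{ess\,inf}_\nu x^2$. By (1) and Cauchy–Schwarz, $\nu_\theta(x\ne0)\ge1/3$. Letting $\theta\to-\infty$ shows that $\nu(\{0\})=0$.

By symmetry and (1),
$$0\le\int xF\,d\nu_\theta\le s(\theta)\int F'\,d\nu_\theta\tag{3}$$
for every polynomial $F$ with nonnegative coefficients.

**Lemma 3.** *Let $\tau>s=s(\theta)$, $z=s/\tau$ and $G=(I-zJ)^{-1}$. Then*
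$$\int e^{Q/(2\tau)}d\nu_\theta^{\otimes n}\le(1-z)^{-n/(4r)}.$$
*Let $\langle\cdot\rangle$ denote expectation for the probability law proportional to $e^{Q/(2\tau)}\nu_\theta^{\otimes n}$. If $F$ is a polynomial with nonnegative coefficients, then $\langle F\rangle$ lies between $0$ and the expectation of $F$ under $\mathcal N(0,sG)$.*

*Proof.* By (3), the moments of $\nu_\theta$ lie between $0$ and those of $\mathcal N(0,s)$. Hence $\int Q^kd\nu_\theta^{\otimes n}$ lies between $0$ and its value for independent $\mathcal N(0,s)$ spins. Summing over even $k$ shows that $e^{|Q|/(2\tau')}$ is integrable for every $\tau'>s$. This justifies the termwise integrations below.

Summing over all $k$ bounds the partition function by
$$\det(I-zJ)^{-1/2}=\exp\sum_{k\ge1}\frac{z^k\operatorname{tr}J^k}{2k}.$$
Every entry of $J^k$ is at most $1/(2r)$, which gives the first claim.

Expanding $e^{Q/(2\tau)}$ shows that $\langle F\rangle\ge0$. Applying (3) to each term gives
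$$\langle X_iF\rangle\le s\langle\partial_iF\rangle+z\sum_jJ_{ij}\langle X_jF\rangle .$$
Since $G$ has nonnegative entries, $\langle X_iF\rangle\le s\sum_jG_{ij}\langle\partial_jF\rangle$. The Gaussian law satisfies this with equality. Induction on the degree finishes the proof. ∎

**Lemma 4.** *For every $\epsilon>0$, $\ \int_{|T-1|>\epsilon}e^{Q/(2T)}d\nu^{\otimes n}\to0$.*

*Proof.* We may assume $1-\epsilon>s_-$. Let $\Lambda(\theta)=\log\int e^{\theta x^2}d\nu$, so that $\Lambda'=s$. For fixed $\theta$ and $\tau>s(\theta)$, Lemma 3 gives
$$\int e^{Q/(2\tau)+n\theta(T-\tau)}d\nu^{\otimes n}\le e^{n(\Lambda(\theta)-\theta\tau)+o(n)}.\tag{4}$$

For the upper tail, take $\tau=1+\epsilon$ and $\theta>0$ with $s(\theta)<\tau$. Then $\Lambda(\theta)<\theta\tau$. On $\{T\ge\tau\}$ we have $e^{Q/(2T)}\le(1+e^{Q/(2\tau)})e^{n\theta(T-\tau)}$, whose integral tends to zero.

For the lower tail, note that $\Lambda(-\infty)=-\infty$. By Chernoff's bound, there is $t_0>0$ with $\nu^{\otimes n}(T\le t_0)\le e^{-n}$. This event contributes at most $e^{-n/2}$.

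The rate function $\sup_\theta(\theta\tau-\Lambda(\theta))$ is at least some $c\in(0,1)$ for all $\tau\le1-\epsilon$. Given $\tau\in(s_-,1-\epsilon]$, choose $\theta<0$ slightly below $s^{-1}(\tau)$, so that $\theta\tau-\Lambda(\theta)\ge3c/4$. On $\{(1-c)\tau\le T\le\tau\}$,
$$\frac Q{2T}=\frac Q{2\tau}+\frac Q{2T}\Big(1-\frac T\tau\Big)\le\frac Q{2\tau}+\frac{cn}2+n\theta(T-\tau).$$
By (4), this event contributes at most $e^{-cn/4+o(n)}$. Finitely many such intervals cover $[\max(t_0,s_-),1-\epsilon]$. ∎

## 3. The reference ferromagnets

Fix one of the three regimes, and define:

| | $\ell$ | $\mathbb T$ | $a$ |
|---|---|---|---|
| (A) | $n$ | $\mathbb R/\mathbb Z$ | $\infty$ |
| (B) | $n$ | $\mathbb R/\mathbb Z$ | $\lambda^2/6$ |
| (C) | $r^{4/3}$ | $\mathbb R$ | $1/6$ |

Put $L=n/\ell$ and $\delta=\ell^{-1/4}$. In every regime $\delta\to0$, $1/r=O(\delta^3)$, and $a_n:=r^2/(6\ell^{3/2})\to a$. Define $h=JX$, $\phi_i=h_i/\delta$, and
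$$\hat S=\frac{\delta S}{\sqrt n}=\frac1{\sqrt{n\ell}}\sum_i\phi_i,\qquad V=\frac1{\sqrt n}\sum_ih_i^2=\frac1{\sqrt{n\ell}}\sum_i\phi_i^2 .$$
Thus $\hat S$ is the normalized magnetization in Theorem 1.

For $m>0$, $\theta$ near zero and $n$ large, set
$$z=1-m\delta^2,\qquad\tau=s(\theta)/z,\qquad P_{\theta,m}\propto e^{Q/(2\tau)}\nu_\theta^{\otimes n}.$$
This law is invariant under rotations of the chain and under $X\mapsto-X$.

A **standard sequence** is a choice of parameters $\theta_n\to0$ and $m_n\to m\in(0,\infty)$, possibly along a subsequence of $n$. In Sections 3–5 we fix a standard sequence and write $\langle\cdot\rangle$ for expectation under $P_{\theta_n,m_n}$.

Let $K_p(i-j)=\delta^{-2}(J^pG)_{ij}\ge0$ for $p=1,2$. Then
$$\sum_jK_p(j)=\ell/m_n.\tag{5}$$
In (B) and (C), let $\mathcal C$ be the Green function of $m-a\partial^2$ on $\mathbb T$. In (A), let $\mathcal C\equiv1/m$. In each case $\mathcal C$ is Lipschitz, $\mathcal C'\in L^1$, and $\int\mathcal C=1/m$.

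**Lemma 5.** *The $K_p$ are uniformly bounded, and $K_p(\lfloor\ell t\rfloor)\to\mathcal C(t)$ pointwise and in $L^1(\mathbb T)$. In (C), the left side is taken to be zero for $|t|>L/2$.*

*Proof.* The eigenvalues of $J$ are $\alpha_k=r^{-1}\sum_{j=1}^r\cos(2\pi jk/n)$, for $-n/2<k\le n/2$. With $q_k=2\pi k/L$,
$$K_p(j)=\frac1L\sum_k\frac{\alpha_k^p\,e^{\mathrm iq_kj/\ell}}{m_n+z\delta^{-2}(1-\alpha_k)}.$$
Summing a geometric series gives $|\alpha_k|\le n/(2r|k|)$. So the terms with $|k|>n/r$ contribute $O(\delta^{-2}r^{-1}\log r)=o(1)$.

For $|k|\le n/r$, keeping the terms $j\le r/2$ in $1-\alpha_k$ gives $1-\alpha_k\ge c(rk/n)^2$. The summand is therefore bounded by $C/(1+a_nq_k^2)$. This proves boundedness, and it shows that only $k=0$ contributes to the limit in (A).

In (B) and (C) we have $r/\ell\to0$. Taylor's formula gives $\delta^{-2}(1-\alpha_k)=aq_k^2+o(1)$, uniformly for bounded $q_k$. The sum thus converges to the Fourier series or Fourier integral of $\mathcal C$. Convergence in $L^1$ follows from (5) and Scheffé's lemma. ∎

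Write $F=\mathcal O(b)$ if $\langle|F|^p\rangle^{1/p}\le C_pb$ for every finite $p$, uniformly in $n$ and in the sites involved.

Under $\mathcal N(0,sG)$, the field $\phi$ has covariance $sK_2$, and $X_i$ has variance $s(1+z\delta^2K_1(0))$. Lemma 3 therefore gives
$$X_i=\mathcal O(1),\qquad\phi_i=\mathcal O(1),\qquad0\le\langle\phi_i\phi_j\rangle\le sK_2(i-j).\tag{6}$$

**Lemma 6.** *Let $q\ge1$ be an integer. Let $F,\tilde F$ be $C^1$ functions of $\phi$ with $|\partial_iF|\le c_i(1+\phi_i^{2q})$ and $|\partial_i\tilde F|\le\tilde c_i(1+\phi_i^{2q})$. Then*
$$|\operatorname{Cov}(F,\tilde F)|\le C_q\sum_{i,j}c_i\tilde c_jK_2(i-j).$$

*Proof.* We may assume the functions are real. Put $W=\sum c_i(\phi_i+\phi_i^{2q+1})$ and define $\tilde W$ likewise. The functions $W\pm F$ and $\tilde W\pm\tilde F$ are increasing in $X$. By FKG,
$$|\operatorname{Cov}(F,\tilde F)|\le\operatorname{Cov}(W,\tilde W)=\langle W\tilde W\rangle .$$
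By Lemma 3, this is at most its Gaussian value. Every Wick pairing of an odd power of $\phi_i$ times an odd power of $\phi_j$ contains a factor $sK_2(i-j)$. The other factors are bounded. ∎

### One-site expansions

Given the other spins, $X_i$ has law proportional to $e^{xh_i/\tau}\nu_{\theta_n}(dx)$. Let $A_k(h_i)$ be its $k$-th moment. The function $A_k$ has the parity of $k$, and (3) gives
$$0\le A_{k+1}(y)\le skA_{k-1}(y)+zyA_k(y)\qquad(y\ge0).$$
Also $\tau A_k'=A_{k+1}-A_kA_1$. So each $A_k$, and each of its derivatives, is bounded by a polynomial independent of $n$. Taylor's formula gives
$$A_1(y)=zy-g_ny^3+y^5B_1(y),\qquad A_2(y)=s+\tfrac{v_n}2y^2+y^4B_2(y).\tag{7}$$
Here $B_1$, $B_2$ and their first derivatives are bounded by a fixed polynomial, and
$$g_n=\frac{3s^2-\int x^4d\nu_{\theta_n}}{6\tau^3}\to g,\qquad v_n=\frac{\int x^4d\nu_{\theta_n}-s^2}{\tau^2}\to v.$$

Put $\eta_j=X_j-A_1(h_j)$ and $\zeta_j=X_j^2-A_2(h_j)$. Both are $\mathcal O(1)$ and have conditional mean zero given the spins other than $X_j$. Write $F^{(j)}$ for $F$ evaluated with $X_j$ replaced by $0$. Then $h_k-h_k^{(j)}=J_{jk}X_j$.

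## 4. The local limit

Define a law $\Pi_m$ on continuous functions on $\mathbb T$ as follows.

- In (A), the function is constant, and its value has density proportional to $e^{-U_m}$.
- In (B), $\Pi_m\propto e^{-\int U_m(\phi)}\,\mathbb W_a(d\phi)$.
- In (C), the values at $t_1<\dots<t_k$ have density $\psi_m(x_1)\prod_{b<k}p_{t_{b+1}-t_b}(x_b,x_{b+1})\,\psi_m(x_k)$.

**Proposition 7.** *The finite-dimensional distributions of $\phi^n(t)=\phi_{\lfloor\ell t\rfloor}$ converge, with all moments, to those of $\Pi_m$.*

*Proof.* **Step 1: an integration by parts formula.** By (7),
$$((I-zJ)X)_j=\eta_j-g_nh_j^3+\mathcal O(\delta^5).$$
Apply $\delta^{-1}JG$ and use (5):
$$\phi_i=\delta\sum_jK_1(i-j)\eta_j-\frac{g_n}\ell\sum_jK_1(i-j)\phi_j^3+\mathcal O(\delta^2).\tag{8}$$

Let $F=f(\phi^n(t_1),\dots,\phi^n(t_k))$, where $f$ is smooth with polynomially bounded derivatives. Put $i_b=\lfloor\ell t_b\rfloor$. Replacing $X_j$ by zero changes the $b$-th argument by $\delta^{-1}J_{ji_b}X_j$, and $\delta^{-1}J_{ji_b}=O(\delta^2)$. The conditional mean of $\eta_jX_j$ is $s+\mathcal O(\delta^2)$. Taylor's formula gives
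$$\langle\eta_jF\rangle=\langle\eta_j(F-F^{(j)})\rangle=\sum_b\delta^{-1}J_{ji_b}\big(s\langle\partial_bf\rangle+O(\delta^2)\big).$$
Multiply (8) by $F$, take expectations, and use Lemma 5. We get
$$\langle\phi^n(t)F\rangle=\sum_b\mathcal C(t-t_b)\langle\partial_bf\rangle-g\int_{\mathbb T}\mathcal C(t-u)\langle\phi^n(u)^3F\rangle\,du+o(1).\tag{9}$$

**Step 2: subsequential limits.** Take $F=\phi^n(t)-\phi^n(t')$, and subtract (9) at $t'$ from (9) at $t$. This gives $\limsup\langle F^2\rangle\le C|t-t'|$.

By (6), every subsequence has a further subsequence along which the finite-dimensional laws at rational points converge. The increment bound extends the limit to an $L^2$-continuous process $\phi$ on $\mathbb T$, and it extends the convergence to all points. Moments converge by (6). By dominated convergence, $\phi$ satisfies (9) without the error term.

Now take $F=\Delta^3$, where $\Delta=\phi(t)-\phi(t')$. By Hölder's inequality,
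$$\mathbb E\Delta^4\le C|t-t'|^2+C|t-t'|\,(\mathbb E\Delta^4)^{3/4}.$$
Thus $\mathbb E\Delta^4\le C|t-t'|^2$ for $|t-t'|\le1$, and $\phi$ has a continuous version. It remains to show that its law is $\Pi_m$.

In (A), $\mathcal C$ is constant, so (9) gives $\mathbb E\Delta^2=0$. The constant value $x$ satisfies $\mathbb E[U_m'(x)f(x)]=\mathbb Ef'(x)$. Its density is therefore proportional to $e^{-U_m}$.

**Step 3: identification in (B) and (C).** Let $e$ be continuous, piecewise affine and compactly supported in $\mathbb T$. Integrate the limit of (9) in $t$ against the finite signed measure $me-ae''$. This gives
$$\sum_be(t_b)\,\mathbb E\,\partial_bf=\mathbb E\Big[F\Big(-a\int\phi\,e''+\int U_m'(\phi)\,e\Big)\Big].\tag{10}$$

Let $I=\mathbb T$ in (B), and $I=[-N,N]$ in (C). Take a regular grid on $I$, and write $\bar\phi$ for the affine interpolation of $\phi$ on it. Let $\xi$ be the vector of grid values, omitting the two endpoints in (C). Let $e_k$ be the corresponding tent functions, and put $\omega=\phi-\sum\xi_ke_k$.

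Shifting $\phi$ along $e_k$ changes only $\xi_k$ and leaves $\omega$ unchanged. For $e=e_k$, the inner bracket in (10) is $\partial\mathcal A/\partial\xi_k$, where
$$\mathcal A(\xi,\omega)=\frac a2\int_I(\bar\phi')^2+\int_IU_m(\phi).$$
Apply (10) to products of a test function of $\xi$ and a smooth cylinder function of $\omega$. Using a countable dense family of test functions, we find that the conditional law $\pi_\omega$ of $\xi$ almost surely satisfies $\nabla\pi_\omega=-\pi_\omega\nabla\mathcal A$ in the sense of distributions. Since $\mathcal A$ is a polynomial in $\xi$, it follows that $\pi_\omega\propto e^{-\mathcal A}d\xi$.

Let $\mathbb W=\mathbb W_a$ in (B). In (C), let $\mathbb W$ be the law of the Brownian bridge on $I$ with variance parameter $1/a$ and endpoints $\phi(\pm N)$. The function $\varepsilon=\phi-\bar\phi$ on $I$ is determined by $\omega$. We have shown that, for bounded continuous $\Phi$ on $C(I)$,
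$$\mathbb E[\Phi(\bar\phi)\mid\omega]=\frac{\int\Phi(\bar w)\,e^{-\int_IU_m(\bar w+\varepsilon)}\,\mathbb W(dw)}{\int e^{-\int_IU_m(\bar w+\varepsilon)}\,\mathbb W(dw)}.$$

Let the mesh tend to zero. Then $\varepsilon\to0$ and $\bar w\to w$ uniformly, and dominated convergence applies to both integrals. In (B), with $w=x+a^{-1/2}B$ and $\|\varepsilon\|_\infty\le1$, an integrable bound for the weight is $\exp(-\frac m2(|x|-a^{-1/2}\|B\|_\infty-1)_+^2)$. This proves the proposition in (B).

In (C), it shows that $\phi|_I$ is a mixture, over its endpoints, of Brownian bridges weighted by $e^{-\int_IU_m}$. By Feynman–Kac, given endpoints $x,y$, the density at $t_1<\dots<t_k$ is
$$\frac{p_{N+t_1}(x,x_1)\prod_{b<k}p_{t_{b+1}-t_b}(x_b,x_{b+1})\;p_{N-t_k}(x_k,y)}{p_{2N}(x,y)}.$$
The functions $p_1(x,\cdot)$ are bounded in $L^2$. So the spectral gap gives $p_t(x,\cdot)\to\psi_m(x)\psi_m$ in $L^2$ as $t\to\infty$, uniformly in $x$. The endpoints $\phi(\pm N)$ are tight by (6), and $\psi_m$ is bounded below on compact sets. Letting $N\to\infty$ gives $\Pi_m$. ∎

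We record two consequences. In (A) and (B),
$$(\hat S,V)=\Big(\int\phi^n,\int(\phi^n)^2\Big)\Rightarrow\Big(\int\phi,\int\phi^2\Big),\qquad\phi\sim\Pi_m.\tag{11}$$
Indeed, by (6), averages over $k$ independent uniform points approximate these integrals in $L^2$ within $C/\sqrt k$, uniformly in $n$. Proposition 7 applies to those averages.

In (C), Proposition 7, Lemma 5 and the last bound in (6) give
$$\langle\phi_0^2\rangle\to\rho(m),\qquad\langle\hat S^2\rangle=\frac1\ell\sum_j\langle\phi_0\phi_j\rangle\to\int_{\mathbb R}\big(x\psi_m,e^{-|t|\mathcal H_m}x\psi_m\big)\,dt=\sigma^2(m).\tag{12}$$

## 5. Joint fluctuations under the reference law

Write $F^\circ=F-\langle F\rangle$ and $M=n^{-1/2}\sum_j\zeta_j$.

**Lemma 8.** *Along every standard sequence the following hold.*

(a) *$\langle Q\rangle=O(n\delta^2)$ and $\langle T\rangle-\tau=\delta^2\big(\frac v2\langle\phi_0^2\rangle-m+o(1)\big)$.*

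(b) *$\operatorname{Var}V=O(1)$ and $\langle M^2\rangle\to v$. With errors tending to zero in $L^2$,*
$$Q^\circ/\sqrt n=V^\circ+o(1),\qquad\sqrt n\,T^\circ=M+\tfrac v2V^\circ+o(1).$$

(c) *In every subsequential limit in law of $(M,\hat S,V^\circ)$, the first coordinate is $\mathcal N(0,v)$ and is independent of the pair formed by the other two.*

(d) *In (C), the second coordinate is $\mathcal N(0,\sigma^2(m))$ and is independent of the third.*

*Proof.* We have
$$Q=\sum_jh_jA_1(h_j)+\sum_jh_j\eta_j,\qquad nT=\sum_jA_2(h_j)+\sum_j\zeta_j.\tag{13}$$
Note that $h_j$ does not depend on $X_j$.

(a) Take expectations in (13), and use (6), (7) and $\tau=s+\delta^2(m+o(1))$.

(b) If $f'$ is bounded by a fixed polynomial, Lemma 6 and (5) give
$$\operatorname{Var}\Big(n^{-1/2}\delta^k\sum_jf(\phi_j)\Big)=O(\delta^{2k-4}).$$
With $k=2$ this bounds $\operatorname{Var}V$. With $k=4$ it shows that the terms of order four and higher in $h_jA_1(h_j)$ and $A_2(h_j)$ are negligible.

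For $j\ne k$,
$$h_k\eta_k-(h_k\eta_k)^{(j)}=\mathcal O(J_{jk}),\qquad\zeta_k-\zeta_k^{(j)}=\mathcal O(\delta J_{jk}).\tag{14}$$
By conditional centring, $\langle h_j\eta_jh_k\eta_k\rangle$ and $\langle\zeta_j\zeta_k\rangle$ are both $O(\delta J_{jk})$. Also $\langle h_j^2\eta_j^2\rangle=O(\delta^2)$. The conditional mean of $\zeta_j^2$ is $(A_4-A_2^2)(h_j)$, which tends to $v$ in $L^1$. Hence $\langle(\sum h_j\eta_j)^2\rangle=O(n\delta)$ and $\langle M^2\rangle\to v$. Now use (13).

(c) Fix $u_1,u_2\in\mathbb R$. Put $F=u_1\hat S+u_2V^\circ$ and $\chi(u)=\langle e^{\mathrm i(uM+F)}\rangle$. Write $uM+F=u\zeta_j/\sqrt n+R_j$.

Replacing $X_j$ by zero changes $\hat S$ and $V$ by $\mathcal O(\delta/\sqrt n)$. With (14), this gives $R_j-R_j^{(j)}=\mathcal O(\delta/\sqrt n)$. Since $\langle\zeta_je^{\mathrm iR_j^{(j)}}\rangle=0$, we get, locally uniformly in $u$,
$$\langle\zeta_je^{\mathrm i(uM+F)}\rangle=\frac{\mathrm iu}{\sqrt n}\langle\zeta_j^2e^{\mathrm iR_j^{(j)}}\rangle+o(n^{-1/2})=\frac{\mathrm iuv\chi(u)+o(1)}{\sqrt n}.$$
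Summing over $j$ gives $\chi'(u)=-uv\chi(u)+o(1)$. Hence $\chi(u)=e^{-vu^2/2}\chi(0)+o(1)$, which proves (c).

(d) Here $L\to\infty$, and $F=(n\ell)^{-1/2}\sum_j(u_1\phi_j+u_2(\phi_j^2)^\circ)$. Cut the chain into arcs with lengths between $d$ and $2d$, where $d=\lfloor\ell L^{1/8}\rfloor$. Write $F=\sum_bF_b$ accordingly. By Lemma 5,
$$\frac1{n\ell}\sum_{j,k\text{ in different arcs}}K_2(j-k)\le\frac1\ell\sum_{|j|\le n/2}K_2(j)\min(1,|j|/d)\to0 .$$
Apply Lemma 6 to $\exp(\mathrm i\sum_{c<b}F_c)$ and $e^{\mathrm iF_b}$, and also to $\sum_{c<b}F_c$ and $F_b$. Summing over $b$ gives
$$\langle e^{\mathrm iF}\rangle=\prod_b\langle e^{\mathrm iF_b}\rangle+o(1),\qquad\operatorname{Var}F=\sum_b\operatorname{Var}F_b+o(1).$$
By (6) and Minkowski's inequality,
$$\sum_b\langle|F_b|^3\rangle\le C\,\frac nd\,\frac{d^3}{(n\ell)^{3/2}}\le CL^{-1/4}.$$
Expanding each factor therefore gives $\langle e^{\mathrm iF}\rangle=e^{-\operatorname{Var}F/2}+o(1)$. Finally, $\operatorname{Cov}(\hat S,V)=0$ by symmetry, and (12) gives the variance of $\hat S$. ∎

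## 6. Proof of Theorem 1

### Choice of parameters

Let $\mathcal M=\{1\}$ in (A) and (B), and $\mathcal M=[m_*/2,2m_*]$ in (C). For $m\in\mathcal M$, regard $\tau=s(\theta)/z$ as a function of $\theta$, and set
$$H_\theta=\frac Q{2\tau}+n\theta(T-\tau),\qquad\Psi(\theta)=\log\int e^{H_\theta}d\nu^{\otimes n}.$$
Then $P_{\theta,m}=e^{H_\theta-\Psi(\theta)}\nu^{\otimes n}$. By Lemma 3, $\Psi$ is finite and smooth in $(\theta,m)$. Differentiating in $\theta$,
$$H'_\theta=n(T-\tau)-\tau'\Big(\frac Q{2\tau^2}+n\theta\Big),\qquad H''_\theta=\Big(\frac1\tau\Big)''\frac Q2-2n\tau'-n\theta\tau''.$$

Along every standard sequence $\tau\to1$ and $\tau'\to v$. By Lemma 8(b), the terms in $V^\circ$ cancel in $H_\theta'$, so $(H_\theta')^\circ/\sqrt n=M+o(1)$ in $L^2$. With Lemma 8(a), this gives
$$\Psi'=o(n),\qquad\operatorname{Var}H'_\theta=vn+o(n),\qquad\Psi''=\langle H_\theta''\rangle+\operatorname{Var}H_\theta'=-vn+o(n).$$
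Consequently there is $\theta_1>0$ such that, for large $n$, all $|\theta|\le\theta_1$ and all $m\in\mathcal M$,
$$-2vn\le\Psi''(\theta)\le-vn/2,\qquad\operatorname{Var}_{\theta,m}H_\theta'\le2vn,\qquad|\langle Q\rangle_{\theta,m}|\le n.\tag{15}$$
Otherwise, by compactness of $\mathcal M$, some standard sequence would violate one of these bounds.

In the same way, $\Psi'(0)=o(n)$ uniformly in $m$. So $\Psi$ has a unique maximizer $\theta_n(m)$ on $[-\theta_1,\theta_1]$. It tends to zero uniformly in $m$, and it is continuous in $m$.

In (A) and (B), take $m_n=1$. In (C), evaluate $\delta^{-2}(\langle T\rangle-\tau)$ at $(\theta_n(m),m)$. This is a continuous function of $m$. By Lemma 8(a) and (12), along any sequence tending to $m$ it converges to $\frac v2\rho(m)-m$. That limit has opposite signs at the two ends of $\mathcal M$. So the function has a zero $m_n$ for large $n$, and $m_n\to m_*$ by uniqueness in (2).

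From now on fix $m_n$ and $\theta_n=\theta_n(m_n)$. They form a standard sequence. Write $P_\theta=P_{\theta,m_n}$ and $P=P_{\theta_n}$, and let $\langle\cdot\rangle$ be expectation under $P$. Then
$$\frac{d\mu_n}{dP}=\frac{e^D}{\langle e^D\rangle},\qquad D=\frac Q{2T}-H_{\theta_n}.$$

### Uniform integrability of $e^D$

Choose $\epsilon>0$ such that $\tau([-\theta_1,\theta_1])\supset[1-\epsilon,1+\epsilon]$ for large $n$. Jensen's inequality gives $\Psi(\theta_n)\ge\Psi(0)\ge0$. By Lemma 4, therefore,
$$\langle e^D\mathbf 1_{|T-1|>\epsilon}\rangle\to0.\tag{16}$$

If $|T-1|\le\epsilon$, then $T=\tau(\theta)$ for some $|\theta|\le\theta_1$, and for that $\theta$ we have $Q/(2T)=H_\theta$. Hence
$$e^{Q/(2T)}\le\sup_{|\theta|\le\theta_1}e^{H_\theta}\le\int_{-\theta_1}^{\theta_1}\Big(\frac1{2\theta_1}+|H'_\theta|\Big)e^{H_\theta}\,d\theta .$$
Put $y=\sqrt n(\theta-\theta_n)$. By (15),
$$\Psi(\theta)-\Psi(\theta_n)\le-vy^2/4,\qquad\|H'_\theta\|_{L^2(P_\theta)}\le C\sqrt n\,(1+|y|).$$
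For any event $E$, Cauchy–Schwarz now gives
$$\langle e^D\mathbf 1_E\mathbf 1_{|T-1|\le\epsilon}\rangle\le C\int_{|\theta|\le\theta_1}e^{-vy^2/4}(1+|y|)\,P_\theta(E)^{1/2}\,dy.\tag{17}$$

The relative entropy of $P_\theta$ with respect to $P$ is $k(\theta_n)-k(\theta)$, where $k(u)=\Psi(u)-\int H_u\,dP_\theta$. We have $k'(\theta)=0$, and $|k''|\le Cn$ by (15). So this entropy is at most $Cy^2$. The entropy inequality yields
$$P_\theta(E)\le\frac{Cy^2+\log2}{\log(1/P(E))}.$$
Thus the right side of (17) is at most $C\min\{1,(\log(1/P(E)))^{-1/2}\}$. Together with (16), this proves that $e^D$ is uniformly integrable under $P$.

### The limit of $D$

Let $Y=\sqrt n(T-\tau)$. Direct computation gives
$$D=-Y\cdot\frac1{\sqrt n}\Big(\frac Q{2T\tau}+n\theta_n\Big).\tag{18}$$
In (C), $\langle Y\rangle=0$ by the choice of $m_n$. In (A) and (B), Lemma 8(a) gives $\langle Y\rangle=\frac v2\langle V\rangle-1+o(1)$, which is bounded. Define $R=\langle Y\rangle/v+V^\circ/2$, so that
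$$R=\tfrac12V-\tfrac1v+o(1)\ \text{ in (A) and (B)},\qquad R=\tfrac12V^\circ\ \text{ in (C)}.$$
By Lemma 8(b), $Y=M+vR+o_P(1)$. In particular $Y$ is tight.

Since $Q/n\to0$ in probability, replacing $T$ by $\tau$ in the second factor of (18) changes it by $o_P(1)$. The equation $\Psi'(\theta_n)=0$ says that
$$\frac1{\sqrt n}\Big(\frac{\langle Q\rangle}{2\tau^2}+n\theta_n\Big)=\frac{\langle Y\rangle}{\tau'}.$$
By Lemma 8(b) again, the second factor is $R+o_P(1)$. Hence
$$D=-MR-vR^2+o_P(1).$$

Pass to a subsequence along which $(M,\hat S,V^\circ)$ converges in law and $\langle Y\rangle$ converges. By Lemma 8(c), integrating out the limit of $M$ turns $e^{-MR-vR^2}$ into $e^{-vR^2/2}$. By uniform integrability, for bounded continuous $f$,
$$\int f(\hat S)\,d\mu_n\longrightarrow\frac{\mathbb E\big[f(\hat S_\infty)e^{-vR_\infty^2/2}\big]}{\mathbb E\big[e^{-vR_\infty^2/2}\big]}.$$

In (C), Lemma 8(d) shows that $\hat S_\infty$ is $\mathcal N(0,\sigma^2_\kappa)$ and independent of $R_\infty$. The weight has no effect, and we obtain the stated limit.

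In (A) and (B), use (11) with $m=1$. The weight is proportional to
$$\exp\Big(\frac12\int\phi^2-\frac v8\Big(\int\phi^2\Big)^2\Big).$$
Its first term cancels the quadratic part of $U_1$. This gives the law stated in (B). In (A) the field is constant, and $g/4+v/8=\kappa/12$.

In each regime the limit does not depend on the subsequence, so the whole sequence converges.

### The bound on $\sigma_\kappa^2$

Take $m=m_*$, drop the subscripts, and put $I_k=(x\psi,\mathcal H^kx\psi)$. From $\mathcal H\psi=0$ we get $\mathcal H(x\psi)=-6\psi'$ and $\mathcal H\psi'=-U'\psi$. Integration by parts gives
$$I_0=\rho,\qquad I_1=3,\qquad I_3=18\int U''\psi^2=18(m_*+3g\rho)=18\rho .$$
The last equality uses (2) and $v/2+3g=1$.

By Cauchy–Schwarz, $I_0^2\le I_{-1}I_1$ and $I_1^2\le I_{-1}I_3$. Since $\sigma_\kappa^2=2I_{-1}$, these inequalities read
$$\sigma_\kappa^2\ge\tfrac23\rho^2,\qquad\sigma_\kappa^2\ge1/\rho .$$
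Multiplying the first by the square of the second gives $\sigma_\kappa^6\ge2/3$.

Equality holds exactly when $x\psi$ is an eigenfunction of $\mathcal H$, that is, when $\psi'$ is proportional to $x\psi$. This means that $\psi$ is Gaussian, which happens exactly when $g=0$, that is, $\kappa=3$. ∎

## 7. Proof of Theorem 2

If $\kappa>3$, then either the Laplace transform of $\nu$ is infinite somewhere, or its Taylor expansion at zero shows that it exceeds $e^{u^2/2}$ for small $u\neq0$. This justifies the remark in the statement.

**Step 1: a magnetized arc makes $Z_n$ exponentially large.** Choose $u$ and $A$ with $\int_{|x|\le A}e^{ux}d\nu>e^{u^2/2}$. Let $\pi$ be the probability law proportional to $e^{ux}\mathbf 1_{|x|\le A}\,\nu(dx)$, and let $b$ be its mean. Its relative entropy $\mathcal E\ge0$ with respect to $\nu$ satisfies
$$\mathcal E<ub-u^2/2\le b^2/2 .$$

Let $\tilde P$ be the product law with marginal $\pi$ on an arc of $\lfloor\epsilon n\rfloor$ sites and marginal $\nu$ elsewhere. Jensen's inequality gives
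$$\log Z_n\ge\tilde{\mathbb E}[Q/(2T)]-\epsilon n\mathcal E.$$
Under $\tilde P$, the variable $T$ converges in probability to $t_\epsilon=1+\epsilon(\int x^2d\pi-1)$. Also $\tilde{\mathbb E}Q\ge b^2(\lfloor\epsilon n\rfloor-2r)$. Since $J$ is stochastic with zero diagonal and the spins are independent with bounded second moments, $Q$ has variance $O(n)$.

As $|Q/T|\le n$, we conclude that for $r\le cn$ with $c<\epsilon/2$,
$$\liminf\frac{\log Z_n}n\ge\frac{b^2(\epsilon-2c)}{2t_\epsilon}-\epsilon\mathcal E .$$
This is positive if first $\epsilon$ and then $c$ are chosen small. Thus $Z_n\ge e^{c_1n}$ for some $c_1>0$ and all large $n$. It follows that
$$\mu_n(Q/T\le c_1n)\le e^{-c_1n/2}.$$
Since $\nu(\{0\})=0$, there is $t_0>0$ with $\nu^{\otimes n}(T\le t_0)\le e^{-n}$. Hence $\mu_n(T\le t_0)\le e^{-n/2}$.

**Step 2: large energy forces large magnetization.** Under $\mu_n$, given the moduli $|X_i|$, the signs form a zero-field Ising ferromagnet. Use the Edwards–Sokal coupling, and let $\mathcal F$ be generated by the moduli and the partition. Then $\mathbb E[X_iX_j\mid\mathcal F]\ge0$ for all $i,j$. Therefore
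$$\mathbb E[S^2\mid\mathcal F]\ge2r\,\mathbb E[Q\mid\mathcal F]=2rT\,\mathbb E[Q/T\mid\mathcal F].$$
By Step 1, the bound $Q/T\ge-n$ and Markov's inequality, the right side is at least $c_1t_0nr$ with probability tending to one.

Given $\mathcal F$, the variable $S$ is a weighted sum of independent uniform signs. So $\mathbb E[S^4\mid\mathcal F]\le3\,\mathbb E[S^2\mid\mathcal F]^2$. The Paley–Zygmund inequality gives
$$\mathbb P\Big(S^2\ge\tfrac1{10}\mathbb E[S^2\mid\mathcal F]\ \Big|\ \mathcal F\Big)\ge\frac{0.9^2}3>\frac14 .$$
Decreasing $c$ if necessary proves the first claim.

The normalizations in Theorem 1 are all $O(r^{1/3}\sqrt n)$, which is $o(\sqrt{nr})$ when $r\to\infty$. This proves the second claim. ∎
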